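\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mK}{\overline{K}}
\DeclareMathOperator{\gl}{gl}

\title{Squeezing knots by stacking discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feller, Lewark, and Lobb proved that many familiar classes of knots are squeezed, that squeezed knots form a subgroup of the concordance group, and that several refinements of Rasmussen's invariant collapse on this subgroup. We give short proofs of these results. The theorems on quasipositive surfaces behind the original argument are replaced by an elementary way of stacking the discs of a Seifert surface, together with one move on diagrams.
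\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}[\cite{FLL}]
A knot $K\subset S^3$ is \emph{squeezed} if it is a level set of a smooth, oriented, connected cobordism from a positive torus knot to a negative torus knot, whose genus is least among all such cobordisms between these two knots.
\end{definition}

This looks like a lot to ask of a knot. The main result of Feller, Lewark, and Lobb is that the usual suspects all comply.

\begin{proposition}[{\cite[Proposition~1.2]{FLL}}]\label{prop:main}
Positive, almost positive, strongly quasipositive, and quasipositive knots are squeezed, and so are their mirror images. Alternating, alternative, homogeneous, and pseudoalternating knots are squeezed. The classes of squeezed knots make up a subgroup of the smooth concordance group.
\end{proposition}

Their second general result says that on such knots many invariants know no more than Rasmussen's invariant $s$.

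\begin{proposition}[{\cite[Proposition~1.4]{FLL}}]\label{prop:obs}
Let $K$ be squeezed.
\begin{enumerate}
\item Every slice torus invariant takes the value $s(K)/2$ on $K$.
\item The refinements $r^\alpha_\pm(K)$ and $s^\alpha_\pm(K)$ of Lipshitz--Sarkar, and those of Sarkar--Scaduto--Stoffregen, all equal $s(K)$.
\item Sch\"utz's invariant satisfies $s^\Z(K)=s(K)$.
\item For $N\geq2$, the complex $S_N(K)$ has rank one and lies in quantum degree $(N-1)s(K)$, and $\gimel_N(K)$ is linear of slope $s(K)/2$.
\end{enumerate}
\end{proposition}

We reprove both propositions in full. We do not revisit the case-by-case census of small knots in \cite{FLL}.

The original proof of Proposition~\ref{prop:main}, the only one we know of, passes through quasihomogeneous surfaces. It imports three theorems: positive links are strongly quasipositive \cite{Nak,Rud99}, Murasugi sums preserve quasipositivity \cite{Rud98}, and almost positive links are strongly quasipositive \cite{FLLap}. We need none of these, and no quasihomogeneous surfaces. Our only non-elementary input is Rasmussen's genus bound.

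The idea is that squeezedness is a single inequality, $\lambda(K)+\lambda(\mK)\geq0$, where $\lambda$ is bounded below by the writhe of a braid. So it is enough to produce braids with large writhe, and no surface has to be recognized as quasipositive. For pseudoalternating knots the braids come from Lemma~\ref{lem:stack}: a flat surface is the surface of a $2$-braid with its discs cut into pieces, and neither cutting nor plumbing spoils a braid. For almost positive knots we reroute one strand. The same number $\lambda$ then yields Proposition~\ref{prop:obs}, without the auxiliary metric spaces of \cite{FLL}.

The ingredients have a history. The number $\lambda(K)$ is an unstabilized version of $-2\ell(-K)$ from \cite{FLLval}, where our criterion is implicit, and Lemma~\ref{lem:braid} is Rudolph's slice-Bennequin argument \cite{Rud93}. Our stacks are his braided surfaces \cite{Rud83}, and plumbing them along discs goes back to \cite{Rud01}. For surfaces from Seifert's algorithm, Lemma~\ref{lem:stack} is a form of Yamada's theorem \cite{Yam}; compare \cite{HS,Nak}. The induction in \cite{Rud99} also descends to $2$-braids, but relies on \cite{Rud98}. Discarding negative bands is the idea behind the sharper slice-Bennequin inequality \cite{Lew14,Lob}. The two cases for almost positive diagrams are Stoimenow's \cite{Sto}. The rerouting move is due to Murasugi and Przytycki \cite{MP}, and Ito has applied it to such diagrams \cite{Ito}.

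\subsection*{Plan of the paper}
Section~\ref{sec:constr} sets up the criterion and proves Proposition~\ref{prop:main}, one class of knots at a time. Section~\ref{sec:obs} proves Proposition~\ref{prop:obs}, and uses only Subsection~\ref{sub:crit}.

\section{Definitions and constructions}\label{sec:constr}

Everything is smooth and oriented, and $\mK$ is the mirror image of $K$. The positive torus knots are the $T=T_{p,q}$ with coprime $p,q\geq1$, and $2g(T)=(p-1)(q-1)$. A \emph{saddle} is an oriented band move. A sequence of $k$ saddles starting from a knot traces out a connected cobordism with $\chi=-k$.

\subsection{A criterion for squeezedness}\label{sub:crit}
Rasmussen \cite{Ras} proved that $s(T)=2g(T)$ for positive torus knots, that $s(\mK)=-s(K)$, and that $|s(K)-s(J)|\leq-\chi(\Sigma)$ for every connected cobordism $\Sigma$ between knots $K$ and $J$.

\begin{definition}
Let $\lambda(K)$ be the maximum of $2g(T)+\chi(\Sigma)$ over all positive torus knots $T$ and all connected cobordisms $\Sigma$ from $K$ to $T$.
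\end{definition}

By Rasmussen's theorem the maximum exists, and $\lambda(K)\leq s(K)$.

\begin{lemma}\label{lem:crit}
A knot $K$ is squeezed if and only if $\lambda(K)+\lambda(\mK)\geq0$. In that case $\lambda(K)=s(K)=-\lambda(\mK)$.
\end{lemma}

\begin{proof}
Let $T$ and $T'$ be positive torus knots. The least genus of a cobordism from $T$ to $\overline{T'}$ is $g(T)+g(T')$: this is attained by passing through the unknot, and $s$ forbids less. A connected cobordism through $K$ amounts to a connected cobordism $\Sigma$ from $K$ to $T$ and, after reflection, a connected cobordism $\Sigma'$ from $\mK$ to $T'$. It has least genus exactly when
\[
\bigl(2g(T)+\chi(\Sigma)\bigr)+\bigl(2g(T')+\chi(\Sigma')\bigr)\geq0 .
\]
This proves the first claim. The second follows from $\lambda\leq s$.
\end{proof}

\begin{lemma}\label{lem:braid}
If $\Sigma$ is a connected cobordism from a knot $K$ to the closure of a braid with $n$ strands and writhe $w$, then $\lambda(K)\geq\chi(\Sigma)+w-n+1$.
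\end{lemma}

\begin{proof}
Inserting a generator $\sigma_i$ into a braid word is a saddle that raises the writhe by one. By such insertions, cancel every negative letter, complete every positive letter to $\delta=\sigma_1\cdots\sigma_{n-1}$, and append copies of $\delta$, so as to reach $\delta^q$ with $q\geq1$ prime to $n$. This takes $q(n-1)-w$ saddles and ends at $T_{n,q}$. Hence $\lambda(K)\geq(n-1)(q-1)+\chi(\Sigma)-q(n-1)+w$, as claimed.
\end{proof}

Reflecting a cobordism from $K$ to the unknot gives one from $\mK$ to the unknot. So
\begin{equation}\label{eq:unknot}
\lambda(\mK)\geq\chi(\Sigma)\quad\text{for every connected cobordism $\Sigma$ from $K$ to the unknot.}
\end{equation}

\subsection{Squeezing connected sums and quasipositive knots}

\begin{lemma}\label{lem:group}
The classes of squeezed knots form a subgroup of the concordance group.
\end{lemma}

\begin{proof}
The number $\lambda$ is a concordance invariant, and it ignores the orientation of a knot because torus knots are reversible. So the criterion depends only on the concordance class and is preserved by taking inverses. The unknot satisfies it.

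For sums, let $\Sigma_i$ from $K_i$ to $T_i$ realize $\lambda(K_i)$. Together they give a connected cobordism from $K_1\#K_2$ to $T_1\#T_2$ with $\chi=\chi(\Sigma_1)+\chi(\Sigma_2)$. Placing the standard braids of $T_1$ and $T_2$ side by side, with one strand in common, gives a braid for $T_1\#T_2$ with $w-n+1=2g(T_1)+2g(T_2)$. So $\lambda(K_1\#K_2)\geq\lambda(K_1)+\lambda(K_2)$ by Lemma~\ref{lem:braid}. Add to this the same inequality for the mirror images.
\end{proof}

\begin{lemma}\label{lem:qp}
Quasipositive knots are squeezed.
\end{lemma}

\begin{proof}
By definition, $K$ is the closure of an $n$-braid that is a product of conjugates of the $\sigma_i$, say $k$ of them. Lemma~\ref{lem:braid} gives $\lambda(K)\geq k-n+1$. Deleting the $k$ conjugated generators leads by $k$ saddles to the $n$-component unlink. Cap off all components but one. Then \eqref{eq:unknot} gives $\lambda(\mK)\geq n-1-k$.
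\end{proof}

\subsection{Flat surfaces and stacks}
The surfaces in this subsection lie in $S^3=\R^3\cup\{\infty\}$, are oriented, and come divided into discs and bands. Isotopies must carry discs to discs and bands to bands.

\begin{definition}
A \emph{flat surface} is a connected surface made of disjoint discs in a plane, and of half-twisted bands that follow disjoint arcs in that plane outside the discs. The \emph{sign} of a band is the sign of the crossing that it makes in the boundary.

A \emph{plumbing} is a union $F_1\cup F_2$ of surfaces that lie in complementary balls and meet the separating sphere in one common disc $\Delta$. Here $\Delta$ is one of the discs of each $F_i$, with the same orientation, and the bands are attached to it at disjoint places.

A knot is \emph{pseudoalternating} \cite{MM} if it bounds a surface made by repeated plumbing from flat surfaces, each of which has bands of one sign only.
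\end{definition}

In a flat surface, every band joins a disc facing up to a disc facing down. In a plumbing, either ball can be shrunk into a one-sided collar of $\Delta$. So, as with any Murasugi sum, the result depends only on the isotopy classes of the $F_i$, the chosen discs and sides, and the identification of the discs. The join of fountains, used in \cite{FLL} to define pseudoalternating knots, is such a plumbing.

\begin{definition}
A \emph{stack} consists of discs $D^2\times\{z\}$ at finitely many heights $z$, all facing up, and of half-twisted bands. Each band joins two of the discs, and runs vertically just outside the cylinder $D^2\times\R$ at an angle of its own.
\end{definition}

The boundary of a stack is a closed braid with one strand for each disc. Each band contributes a conjugate of some $\sigma_i^{\pm1}$, and the exponent is its \emph{sign}.

\begin{lemma}\label{lem:stack}
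Every surface made from flat surfaces by repeated plumbing is isotopic to a stack, with each band keeping its sign.
\end{lemma}

\begin{proof}
\emph{Cutting.} Cut a disc of a stack in two, along an arc that misses the bands. Lift one piece slightly, taking the ends of its bands along. Then let each piece spread out in its own horizontal plane until it is a round disc again. Nothing is in the way, since the bands run outside the cylinder. So the cut surface is again isotopic to a stack, with the same signs.

\emph{Flat surfaces.} We use induction on the number of discs. A single disc is a stack. A flat surface with two discs is Seifert's surface for a closed $2$-braid, and becomes a stack when one disc is swung beneath the other.

If there are at least three discs, then by connectedness some disc has two different neighbors. So it has two consecutive bands that lead to different discs $\Delta'$ and $\Delta''$. These two discs face the same way. Join them by an untwisted strip in the plane, running alongside the two bands and the boundary arc between them, and regard $\Delta'$, $\Delta''$, and the strip as one disc. This is a flat surface with fewer discs, hence isotopic to a stack. Cutting across the strip gives back the original surface, which is therefore isotopic to a stack too.

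\emph{Plumbing.} Let stacks $F_1$ and $F_2$ be plumbed along $\Delta$, numbered so that $F_2$ is on the positive side of $\Delta$. The vertical axis closes up to a circle in $S^3$. Rotating along this circle carries the top disc of a stack through $\infty$ to the bottom, and gives a stack with the same signs. (This is the familiar cyclic symmetry of band generators \cite{BKL}.) So we may assume that $\Delta$ is the top disc of $F_1$ and the bottom disc of $F_2$. The identification of the two copies of $\Delta$ preserves orientation, so after adjusting the angles in $F_2$ it is the identity. The plumbing is now $F_2$ set on top of $F_1$, and this is a stack.
\end{proof}

Seifert's surface for any knot diagram is a repeated plumbing of flat surfaces, one for each region that the Seifert circles cut out of the sphere. So Lemmas~\ref{lem:stack} and~\ref{lem:braid} give the following.

\begin{corollary}\label{cor:diagram}
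If $K$ has a diagram with writhe $w$ and $n$ Seifert circles, then $\lambda(K)\geq w-n+1$.\qed
\end{corollary}

\subsection{Squeezing pseudoalternating knots}

\begin{lemma}\label{lem:pseudo}
Pseudoalternating knots are squeezed.
\end{lemma}

\begin{proof}
Let $K$ bound a repeated plumbing of flat surfaces, each with bands of one sign. Let $b_+$ and $b_-$ be the sums of the first Betti numbers of the positive and of the negative pieces.

In each negative piece, choose bands forming a spanning tree and remove the other bands. This changes $K$ by $b_-$ saddles. Considered on its own, a flat surface shaped like a tree is isotopic to the same surface with all bands positive: for each band, give the part on one side of it a full turn. So what remains is isotopic to a repeated plumbing of flat surfaces with only positive bands, and its first Betti number is $b_+$.

By Lemma~\ref{lem:stack} this surface is a stack with $n$ discs and $w$ bands, all positive, where $w-n+1=b_+$. Lemma~\ref{lem:braid} gives $\lambda(K)\geq b_+-b_-$. Mirroring exchanges $b_+$ and $b_-$, so $\lambda(\mK)\geq b_--b_+$.
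\end{proof}

\begin{remark}
By Lemma~\ref{lem:crit}, this also shows that $s(K)=b_+-b_-$. For example, the figure-eight knot bounds a plumbing of two Hopf bands of opposite signs, so it has $b_+=b_-=1$ and $s=0$.
\end{remark}

\subsection{Squeezing almost positive knots}
Here is the move of Murasugi and Przytycki \cite{MP}, with a proof for completeness.

\begin{lemma}\label{lem:MP}
Suppose that in a knot diagram a negative crossing $e$ is the only crossing between the Seifert circles $A$ and $B$. Then the knot has a diagram with one Seifert circle fewer and with writhe larger by one.
\end{lemma}

\begin{proof}
Draw the diagram on the sphere, regard crossings as thin bands between Seifert circles, and put $\infty$ next to $e$ in the region between $A$ and $B$. Let $A_1,\dots,A_k$ be the circles other than $A$ that are joined to $B$ by bands in this region. The circles $A,B,A_1,\dots,A_k$ bound disjoint discs in the plane. Say that $B$ runs clockwise, so that the others run counterclockwise.

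Let $X$ be the union of the discs of $B,A_1,\dots,A_k$ and the bands between them. Let $\gamma$ be the outer boundary of a thin neighborhood of $X$, oriented counterclockwise. By hypothesis, every band other than $e$ that $\gamma$ crosses leads from some $A_i$ to a further circle $W$.

Take the strand that passes from $A$ to $B$ at $e$, and send it the long way round $\gamma$ instead. Let it pass over everything if it was the upper strand at $e$, and under everything otherwise. The knot is unchanged, and the crossing $e$ disappears.

Where $\gamma$ crosses a band from $A_i$ to $W$, the arcs of $A_i$, $\gamma$, and $W$ are parallel and point the same way. There the new diagram is a $3$-braid $\sigma_1^{a}\sigma_2^{\varepsilon}\sigma_1^{-a}$, where $a=\pm1$ and $\varepsilon$ is the sign of the band. So the new crossings contribute nothing to the writhe, and the oriented resolution there consists of the same three arcs. At the former site of $e$, the curves $A$, $\gamma$, and $B$ are spliced into a single Seifert circle. All other Seifert circles are unchanged.
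\end{proof}

\begin{lemma}\label{lem:ap}
A knot that has a diagram with exactly one negative crossing is squeezed.
\end{lemma}

\begin{proof}
Let the diagram of $K$ have $c$ crossings and $n$ Seifert circles, so that its writhe is $c-2$. Let the negative crossing $e$ join the circles $A$ and $B$.

Suppose first that no other crossing joins $A$ and $B$. Then Lemma~\ref{lem:MP} and Corollary~\ref{cor:diagram} give $\lambda(K)\geq(c-1)-(n-1)+1=c-n+1$. Seifert's surface, with a disc removed, gives $\lambda(\mK)\geq n-c-1$ by \eqref{eq:unknot}.

Suppose instead that a positive crossing $e'$ joins $A$ and $B$. Corollary~\ref{cor:diagram} gives $\lambda(K)\geq c-n-1$. Choose a spanning tree of the Seifert graph that contains $e'$, and smooth the $c-n$ crossings outside it other than $e$. Now Reidemeister~I moves on the sphere remove the circles other than $A$ and $B$, leaf by leaf. What is left is the closure of $\sigma_1\sigma_1^{-1}$, a two-component unlink. Cap off one component. Then \eqref{eq:unknot} gives $\lambda(\mK)\geq1-(c-n)$.

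In both cases $\lambda(K)+\lambda(\mK)\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Positive and alternating knots are alternative, alternative knots are homogeneous, and homogeneous knots are pseudoalternating. These standard inclusions come from dividing Seifert's surface into flat pieces; see \cite{Cro,Kau} or \cite[Section~2]{Sil}. Strongly quasipositive knots are quasipositive by definition. Now apply Lemmas~\ref{lem:qp}, \ref{lem:pseudo}, and~\ref{lem:ap}. The mirror images are covered because the criterion is symmetric in $K$ and $\mK$. The last assertion is Lemma~\ref{lem:group}.
\end{proof}

\section{Obstructions}\label{sec:obs}

We now prove the four parts of Proposition~\ref{prop:obs} in order.

\subsection{Slice torus invariants}
The following is the real-valued case of the squeezing framework in \cite{FLL}. It is the only case that we need.

\begin{lemma}\label{lem:real}
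Let $y$ be a real-valued knot invariant that equals $s$ on positive and negative torus knots, and satisfies $|y(K)-y(J)|\leq-\chi(\Sigma)$ for all connected cobordisms $\Sigma$ from $K$ to $J$. Then $y=s$ on squeezed knots.
\end{lemma}

\begin{proof}
The hypotheses give $\lambda(K)\leq y(K)\leq-\lambda(\mK)$. Apply Lemma~\ref{lem:crit}.
\end{proof}

A \emph{slice torus invariant} is a real-valued homomorphism $\phi$ on the concordance group that is bounded above by the slice genus and equals it on positive torus knots. Lemma~\ref{lem:real} applies to $2\phi$, which proves (1).

\subsection{The refinements from cohomology operations}
Let $\alpha$ be a stable cohomology operation of degree $d>0$ over a field $\F$. The invariants $r^\alpha_\pm$ and $s^\alpha_\pm$ satisfy the cobordism inequality of Lemma~\ref{lem:real}, by \cite[Theorem~1]{LS}. So do their odd analogues over $\F_2$, by \cite[Theorem~5.13]{SSS}. In both theories it is immediate from the definitions that $r^\alpha_+(J)=s^\alpha_+(J)=s^\F(J)$ whenever
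\[
\alpha\colon Kh^{-d,q}(J;\F)\to Kh^{0,q}(J;\F)
\]
vanishes for $q=s^\F(J)\pm1$. Moreover, $r^\alpha_-(J)=-r^\alpha_+(\overline J)$ and $s^\alpha_-(J)=-s^\alpha_+(\overline J)$.

It remains to treat torus knots. The next lemma is also in \cite{FLL}. Our computation is direct, and does not need the homology of $2$-braids.

\begin{lemma}\label{lem:kh}
Let a knot be the closure of a positive braid with $n$ strands and $c$ crossings. In quantum degrees $q\leq c-n+2$, its integral Khovanov homology is free and lies in homological degree $0$.
\end{lemma}

\begin{proof}
Call the set of crossings $\sigma_i$ the $i$-th column. No column is empty, since the closure is a knot. Consider a resolution whose $t$ one-smoothings occupy $k$ columns. Changing one crossing in each of these columns merges circles $k$ times, so the resolution has at most $n-k+(t-k)$ circles. Its generators therefore have
\[
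q\geq c+t-(n+t-2k)=c-n+2k .
\]
So for $t\geq1$ only $q=c-n+2$ occurs in our range. The generators there are the nonempty subsets of a single column, with every circle labeled $v_-$.

Adding a crossing to such a subset splits a circle, and splitting sends $v_-$ to $v_-\otimes v_-$. Hence the part with $t\geq1$ is the sum, over the columns, of the simplicial cochain complex of a full simplex. Its homology lies in $t=1$, with basis $z_1,\dots,z_{n-1}$, where $z_i$ is the sum of the singletons in column $i$. In $t=0$, the generator with $v_+$ on the $i$-th circle and $v_-$ elsewhere has differential $z_{i-1}+z_i$, where $z_0=z_n=0$. So all $z_i$ are boundaries. Finally, the homology in $t=0$ is a subgroup of a free group.
\end{proof}

The standard braid of a positive torus knot has $s^\F=s=c-n+1$. By universal coefficients, and by duality for mirror images, $Kh^{-d,s\pm1}(J;\F)=0$ for every positive or negative torus knot $J$. So all the refinements equal $s$ on torus knots, and Lemma~\ref{lem:real} proves (2).

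\subsection{Sch\"utz's invariant and Khovanov--Rozansky homology}
We treat (3) and (4) together. Each concerns a finitely generated complex $C(K)$ of graded free modules over a ring $R$, with a specialization $R\to\Bbbk$ and a scale $m$.
\begin{itemize}
\item[(a)] $R=\Z[G]$ and $\Bbbk=\Z$, with $G\mapsto1$ and $m=1$. Here $C(K)$ is the reduced Bar-Natan complex.
\item[(b)] $R=\C[x,a_1,\dots,a_{N-1}]$ and $\Bbbk=\C$, with $x\mapsto1$, $a_i\mapsto0$, and $m=N-1$. Here $C(K)=S_N(K)$ is the indecomposable summand of the equivariant $\mathfrak{sl}_N$ complex that has nonzero homology after specializing.
\end{itemize}
We grade so that the unknot has complex $R$ and positive knots lie in positive degrees, which reverses the signs of \cite{LL}. The variables have negative degrees, so the degree zero part of $R$ is $\Bbbk$. Call a homogeneous chain map \emph{local} if it induces an isomorphism on $H(\,\cdot\otimes_R\Bbbk)$.

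We use three standard properties, found in \cite[Section~3]{Lew24} for (a) and in \cite[Section~5]{LL} for (b).
\begin{itemize}
\item $H(C(K)\otimes_R\Bbbk)$ is a copy of $\Bbbk$ in homological degree $0$.
\item $C(\mK)$ is dual to $C(K)$.
\item A connected cobordism $\Sigma$ from $J$ to $K$ gives a local map $C(J)\to C(K)$ of degree $m\chi(\Sigma)$.
\end{itemize}

\begin{lemma}\label{lem:cycle}
If $J$ has a diagram with writhe $w$ and $n$ Seifert circles, then there is a local map $R\to C(J)$ of degree $m(w-n+1)$.
\end{lemma}

\begin{proof}
Send $1$ to the canonical cycle in the oriented resolution. In (a) this is Lee's cycle, which labels the Seifert circles alternately by $X$ and $X+G$. It generates the homology at $G=1$; see \cite[Section~4]{Lew24}.

In (b), let $p$ be the potential, and let $x=x_1,x_2,\dots,x_n$ be the variables of the Seifert circles, so that $p(x)=0$ in $R$. Put $\psi=\prod_{i\geq2}p(x_i)/(x_i-x)$. At every point of $\operatorname{Spec}R$ where $x$ is a simple root of $p$, this specializes to a nonzero multiple of Gornik's cycle \cite{Gor}, \cite[Section~4]{LL}. Such points are dense and the chain modules are free, so $\psi$ is a cycle. At $R\to\Bbbk$ the potential is $X^N-1$, and Gornik's cycle generates the homology. Now project $\psi$ to the summand $S_N(J)$.

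In both cases the oriented resolution is shifted by $mw$, and each of the $n-1$ circles away from the base point contributes $-m$.
\end{proof}

In case (a), the conclusion of the next lemma is due to Lewark \cite[Proposition~8.6]{Lew24}. A similar sandwich of local maps appears in \cite{BDMS}.

\begin{lemma}\label{lem:split}
If $K$ is squeezed, then there is a local map $f\colon R\to C(K)$ of degree $m\,s(K)$ that embeds $R$ as a direct summand.
\end{lemma}

\begin{proof}
Let $T$ and $\Sigma$ realize $\lambda(K)$. Apply Lemma~\ref{lem:cycle} to the standard braid of $T$, and compose with the map of $\Sigma$. This gives a local map $f\colon R\to C(K)$ of degree $m\lambda(K)=m\,s(K)$. Doing the same for $\mK$ and dualizing gives a local map $f'\colon C(K)\to R$ of degree $m\lambda(\mK)=-m\,s(K)$. The composite $f'f$ has degree zero, so it is multiplication by an element of $\Bbbk$. It is local, so this element is a unit.
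\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obs}(3) and (4)]
In (a), the quantum grading induces a descending filtration on $H(C(K)\otimes_R\Z)\cong\Z$. The invariant $s^\Z(K)$ consists of $s(K)$, followed by the orders of the graded pieces below level $s(K)$, down to the last nonzero one \cite[Section~4]{Sch}. The class of $f(1)$ generates the whole group and lies in level $s(K)$. So all these pieces vanish, that is, $\gl(K)=0$ and $s^\Z(K)=s(K)$.

In (b), the complex $S_N(K)$ is indecomposable. So it equals the summand of Lemma~\ref{lem:split}, which has rank one and degree $(N-1)s(K)$. The function $\gimel_N(K)$ is determined by $S_N(K)$, and for a rank one complex in degree $j$ it is linear of slope $j/(2N-2)$ \cite{LL}. Here that slope is $s(K)/2$.
\end{proof}

\end{document}
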